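# Two-Variable Logic with Successors on Data Trees Is NExpTime-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability of two-variable logic over finite data trees, with the child relation, the next-sibling relation and data equality, has been known since 2006 to lie between NExpTime and 3-NExpTime. We prove that it is NExpTime-complete. The upper bound is new already for data words, and it still holds when counting quantifiers and uninterpreted binary symbols are added together.

The main step rearranges a data tree so that a small palette of colours certifies all data inequalities between neighbours. The same step shows that non-emptiness of weak data automata, on words and on trees, is NP-complete.

## 1 Introduction

**Two-variable logics with data.** A data tree is a finite, unranked, ordered tree with an equivalence relation ∼ on its nodes, read as "carries the same data value". It is a standard abstraction of an XML document. First-order logic is undecidable over data trees, which directs attention to its two-variable fragment FO². Over arbitrary structures this fragment is NExpTime-complete [13].

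Bojańczyk, Muscholl, Schwentick and Segoufin [6] proved that FO² with child, next sibling and ∼, which they call FO²(∼,+1), is decidable over data trees. They applied this to XML integrity constraints and to XPath. Their algorithm works in 3-NExpTime, the known lower bound is NExpTime, and they left the gap open. For data words the upper bound was lowered to 2-NExpTime [9, 18].

The related automata have similar gaps. Non-emptiness is known to be in 2-NExpTime for weak data automata on words [16], and in 3-NExpTime for Tan's automata on trees with ordered data [23]. An NP bound is known when the automaton cannot compare the data of neighbouring nodes [10]. To our knowledge, none of these bounds has been improved.

Trees and equivalences are well understood separately. Without data, FO² on trees with the descendant relation is ExpSpace-complete [4]. Bednarczyk, Charatonik and Kieroński [1] extended this bound to counting quantifiers and, separately, to uninterpreted binary symbols. The logic with counting, C², has NExpTime-complete finite satisfiability with the child relations of two forests [7, 8], and also with one equivalence [21]. Recent work settles further cases involving successors and linear orders [2, 15].

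**Our contribution.** We close the gap left in [6] by showing that FO²(∼,+1) is NExpTime-complete over data trees and over data words. We prove the upper bound for C² with arbitrary additional binary symbols. We also put non-emptiness of the automata of [16, 23] in NP.

Our treatment of counting and binary symbols draws on [1]. There, a model is changed by surgery that reuses existing 2-types, until its non-local requirements are served by one exponentially small global object, a set of free witnesses. Witness counts are attached to nodes so that surgery respects counting quantifiers. In our setting the troublesome requirements are data inequalities, and a palette plays a role similar to that of the free witnesses. We rearrange a model until its classes can be coloured with exponentially many colours so that neighbours from different classes have different colours. Further surgery then cannot violate an inequality. This yields a polynomial reduction to C² with one equivalence and no tree.

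Several tools are borrowed. Intervals of siblings are moved already in [6]. The auxiliary colouring in Section 3.1 is a variant of the chromatic structures of [20]. Lemma 3 is the usual sparsity argument for queue layouts [11, 14]. Removing cycles by exchanging edges, guided by ranks, follows [17]; see also [8]. The new ingredients are the small palette theorem (Theorem 3) and the encoding of unranked data trees that it makes possible.

## 2 Preliminaries

### 2.1 Logics, data trees and outlines

A signature consists of unary symbols, the binary symbols ↓, →, ∼, and a set $\tau_{com}$ of uninterpreted binary symbols. C² has the variables $x,y$, equality, and the quantifiers $\exists^{\le C},\exists^{\ge C},\exists^{=C}$, with $C$ written in binary. We list the available binary symbols in brackets, so the logic of [6] is FO²[↓,→,∼].

All structures are finite and interpret ∼ as an equivalence. Its equivalence classes are called *classes*. A structure is a *data tree* if ↓ and → are the child and next-sibling relations of an ordered tree. A data word is a data tree in which → is empty. The *1-type* of a node, and the *2-type* $\mathrm{tp}(u,v)$ of two distinct nodes, are the sets of literals they satisfy.

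We use the following result, in which ↓ and → have no special meaning.

**Theorem 1** (Pratt-Hartmann [21]). *Finite satisfiability of C² sentences over unary and binary symbols, one of which must be interpreted as an equivalence, is in NExpTime.*

A *frame* on a set $T$ is a triple of partial functions $p,l,r$ on $T$ (parent, left sibling, right sibling) such that $l$ and $r$ are mutually inverse. It is a *tree frame* if it comes from an ordered tree. The nodes $v$ and $f(v)$, for $f\in\{p,l,r\}$, are *neighbours*. A structure *has a frame* if $p(v)\downarrow v$, $l(v)\to v$ and $v\to r(v)$ define partial functions.

**Definition 1.** Consider a frame on $(T,\sim)$ and a labelling $\lambda:T\to\Lambda$. The *profile* of $v$ records whether $v$ is a leaf, that is, lies outside the range of $p$. For each $f\in\{p,l,r\}$ defined at $v$, it also has an *$f$-entry* $(\lambda_f(v),b_f(v))$. Here $\lambda_f(v)=\lambda(f(v))$, and the bit $b_f(v)$ is 1 iff $f(v)\sim v$.

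An *outline* is a tuple $(T,\sim,\lambda,\pi)$, where $\pi$ prescribes a profile for every node. A frame on $T$ *realizes* the outline if every node has the prescribed profile.

There are at most $2(2|\Lambda|+1)^3$ profiles. In an outline, $\lambda_f$ and $b_f$ are read from $\pi$. A node $v$ is a *root* if it has no $p$-entry, *native* if $b_p(v)=1$, and *foreign* if $b_p(v)=0$. An outline is *padded* if every foreign node has an $l$-entry and an $r$-entry. For a data tree, this means that all first and last children are equivalent to their parents.

### 2.2 Normal form

**Definition 2.** A sentence is in *normal form* if it is
$$\varphi=\forall x\forall y\,\chi(x,y)\ \wedge\ \bigwedge_{i=1}^m\forall x\,\exists^{=C_i}y\,R_i(x,y),$$
where $R_i\in\tau_{com}$, and $\chi$ is quantifier-free and implies each $\neg R_i(x,x)$.

**Lemma 1.** *From a C² sentence $\varphi_0$ one can compute in polynomial time a normal form sentence $\varphi$ and a binary number $C$ with the following properties. Every data tree satisfying $\varphi$ is padded. Over data trees, $\varphi_0$ is satisfiable iff $\varphi$ is satisfiable or $\varphi_0$ has a model with at most $C$ nodes.*

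*Proof.* Relativize $\varphi_0$ to $\neg D$, for a fresh unary symbol $D$. Add conjuncts saying that $D$ holds exactly at first and last children, and that these are native leaves. The resulting sentence $\varphi_1$ is equisatisfiable with $\varphi_0$ over data trees. In one direction, give every inner node a new first child and a new last child. In the other, delete the $D$-nodes.

The standard Scott transformation for C² [20] gives a normal form $\varphi$ that implies $\varphi_1$, such that every model of $\varphi_1$ with more than $C=\max_i C_i$ elements expands to a model of $\varphi$. ∎

### 2.3 Trees, rainbows and colourings

If every non-empty subgraph of a finite graph has a vertex of degree less than $c$, then the graph is $c$-colourable. In particular, a loopless digraph of out-degree at most $d$ is $(2d+1)$-colourable.

**Lemma 2.** *Let $(u_i,v_i)$, $i=1,2,3$, be distinct parent–child edges of a rooted tree. For some permutation $\sigma\ne\mathrm{id}$, replacing them by the edges $(u_i,v_{\sigma(i)})$ gives a tree with the same root.*

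*Proof.* If two of the $v_i$ have disjoint subtrees, exchange these subtrees. Otherwise we may assume that $v_1$ is above $v_2$ and $v_2$ is above $v_3$. Deleting the three edges leaves four trees, $P_0\ni u_1$, $P_1\ni v_1,u_2$, $P_2\ni v_2,u_3$ and $P_3\ni v_3$. The edges $(u_1,v_2),(u_3,v_1),(u_2,v_3)$ join them in the order $P_0,P_2,P_1,P_3$. ∎

An *arc* is a pair of distinct integers. Arcs $(a_1,b_1),\dots,(a_k,b_k)$ form a *rainbow* if $a_1<\dots<a_k$, $b_1>\dots>b_k$, and all $2k$ numbers are distinct. By the rearrangement inequality, a rainbow satisfies
$$\sum_i a_ib_{\sigma(i)}>\sum_i a_ib_i\qquad\text{for every permutation }\sigma\neq\mathrm{id}.\tag{1}$$

**Lemma 3.** *Suppose that each arc in a finite family has one of $n$ kinds, and that no $k+1$ arcs of one kind form a rainbow. Then the graph formed by the arcs is $8kn$-colourable.*

*Proof.* Take any $s\ge1$ vertices and renumber them $1,\dots,s$ in increasing order. Group the arcs $(a,b)$ between them by kind, by the sign of $b-a$, and by the sum $a+b$. There are fewer than $4ns$ groups. The distinct pairs in one group form a rainbow, so there are at most $k$ of them. Thus the subgraph has fewer than $4kns$ edges, and some vertex has degree less than $8kn$. ∎

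## 3 C² on data trees with additional binary relations

**Theorem 2.** *Satisfiability of FO²[↓,→,∼] and of C²[↓,→,∼,$\tau_{com}$] is NExpTime-complete, both over finite data trees and over finite data words.*

The lower bound holds already for FO² with only unary symbols (see [12]), since any finite structure can be arranged into a data word. Data words are definable among data trees, so it remains to prove the upper bound for the larger logic on trees.

We first show that one frame may be replaced by another with the same outline. We then encode tree frames by skeletons, prove that few colours suffice, and show how to certify that a skeleton can be made into a tree. Throughout, $\varphi$ is the sentence given by Lemma 1.

### 3.1 Witness counting and change of frame

A *register* is a tuple of fresh unary symbols, read as a binary number. Comparisons and additions of registers are expressible by formulas of polynomial size. We write $x\leadsto y$ for
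$$R_1(x,y)\vee\dots\vee R_m(x,y)\vee (y\downarrow x)\vee (x\to y)\vee (y\to x).$$

The sentence $\psi$ uses registers $t,o_i,c_i$ and unary symbols $P_i,L_i$. It says the following, for all $i\le m$ and all nodes $v,w$.

- **(L1)** The structure has a frame and satisfies $\forall x\forall y\,\chi$. Every pair satisfies at most one of $x=y$, $x\downarrow y$, $y\downarrow x$, $x\to y$, $y\to x$.
- **(L2)** Let $f\in\{p,r\}$ be defined at $v$, with $w\ne f(v)$ and $t(w)=t(f(v))$. Then $w\not\leadsto v$. If $f=r$, then also $v\not\leadsto w$.
- **(L3)** $P_i(v)$ holds iff $p(v)$ exists and $R_i(p(v),v)$. Likewise, $L_i(v)$ holds iff $l(v)$ exists and $R_i(v,l(v))$.
- **(L4)** $o_i(v)$ is the number of nodes $y$ with $R_i(v,y)\wedge\neg(v\downarrow y)$.
- **(L5)** $c_i(v)=c_i(l(v))+[P_i(v)]$, where the first summand is 0 if $l(v)$ is undefined. If $v$ has a parent and no right sibling, then $o_i(p(v))+c_i(v)=C_i$. If $v$ is a leaf, then $o_i(v)=C_i$.

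The registers $o_i,c_i$ range up to $C_i$. The register $t$ ranges up to $2M^2$, where $M=3+\sum_iC_i$.

This is a C² sentence of polynomial size. To express (L2), let $v$ keep copies of $t(p(v))$ and $t(r(v))$ in further registers. To express (L4), partition the relation $R_i(x,y)\wedge\neg(x\downarrow y)$ into fresh relations $S_{ij}$, one for each bit of $o_i$. Require $v$ to have exactly $2^j$ successors under $S_{ij}$ if bit $j$ of $o_i(v)$ is set, and none otherwise.

The *outline of a model of $\psi$* is obtained from its frame, with 1-types as labels. This frame need not be a tree frame. It may have cycles, and consecutive siblings may have different parents.

**Lemma 4.**

(a) *Every data tree satisfying $\varphi$ expands to a model of $\psi$.*

(b) *If a tree frame realizes the outline of a model $\mathfrak A$ of $\psi$, then $\varphi$ has a model with this frame and with the same classes as $\mathfrak A$.*

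*Proof.* (a) Only $t$ needs an argument. Draw an arc from $u$ to $w\ne u$ whenever $u\leadsto v\leadsto w$ for some $v$. The out-degree is at most $M^2$, so we can let $t$ be a proper colouring of this digraph. A violation of (L2) would give a path $w\leadsto v\leadsto f(v)$ or $r(v)\leadsto v\leadsto w$ whose ends are distinct and have equal values of $t$.

(b) Let $(p,l,r)$ be the old frame and $(p',l',r')$ the new one. For every $v$ and $f\in\{p,r\}$ with $f(v)\ne f'(v)$, exchange the 2-types of the pairs $(v,f(v))$ and $(v,f'(v))$.

We first check that no pair takes part in two exchanges. The old edges $\{v,f(v)\}$ are distinct for distinct $(v,f)$ by (L1). The new edges are distinct because the new frame is a tree frame. Now let $w=f'(v)\neq f(v)$. The nodes $w$ and $f(v)$ have the same 1-type, so (L2) applies. From $w\not\leadsto v$ we get $v\notin\{p(w),l(w),r(w)\}$. Also $w\ne p(v)$: this is assumed if $f=p$, and follows from $v\not\leadsto w$ if $f=r$. Hence $\{v,w\}$ is not an old edge.

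The exchanges respect 1-types. They leave ∼ unchanged, because $f(v)\sim v$ iff $f'(v)\sim v$. The resulting structure has the new frame. It realizes only old 2-types, so it satisfies $\forall x\forall y\,\chi$.

Next we show that (L4) still holds. An exchange for $(v,f)$ does not alter the count at $v$, since it permutes two of the 2-types of $v$. Consider the other two nodes involved.

*Case 1: $f=p$.* Seen from $p(v)$ or $p'(v)$, one of the two 2-types contains $x\downarrow y$ and the other contains $\neg R_i(x,y)$. Neither is counted in (L4).

*Case 2: $f=r$.* The old 2-type of $(v,r'(v))$ contains $R_i$ in neither direction. So $r(v)$ loses $[L_i(r(v))]$ witnesses, and $r'(v)$ gains the same number, which equals $[L_i(r'(v))]$. Each node $w$ with $l(w)\ne l'(w)$ loses once and gains once, so its count is unchanged. No other node loses or gains.

Finally, $R_i(p'(v),v)$ holds in the new structure iff $P_i(v)$ does. Condition (L5) depends only on labels and profiles, so it holds for the new frame. In a tree frame it says that every node $u$ has exactly $C_i-o_i(u)$ children satisfying $P_i$. Together with (L4), this gives $u$ exactly $C_i$ successors under $R_i$. ∎

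### 3.2 Skeletons

Two variables cannot say that consecutive siblings have the same parent. We therefore encode a tree frame by a tree of out-degree at most three. In a padded data tree, the children of an inner node $x$ form a list
$$w_0\,G_1\,w_1\cdots G_k\,w_k,\tag{2}$$
where the $w_j$ are native and each $G_j$ is a possibly empty run of foreign nodes. We will link $x,w_0,\dots,w_k$ into a path inside one class and hang $G_j$ from $w_{j-1}$. Colours will keep the nodes of $G_j$ out of the class of $x$.

Suppose that every label has a component called its *colour*. An entry in the profile of $v$ is *faithful* if its bit is 1 exactly when its label has the same colour as $v$. An outline is *coloured* if equivalent nodes have equal colours and all $p$-entries are faithful. It is *well coloured* if, in addition, all other entries are faithful.

A node $v$ with a $p$-entry and an $r$-entry *expects a native* if $\lambda_r(v)$ and $\lambda_p(v)$ have equal colours. Otherwise it *expects a foreigner*. We describe the sibling edges prescribed at $v$ by
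$$\varepsilon^-(v)=(\lambda_l(v),\lambda(v),b_l(v)),\qquad \varepsilon^+(v)=(\lambda(v),\lambda_r(v),b_r(v)).$$
An equation involving an entry also asserts that the entry exists.

**Definition 3.** A *skeleton* of a padded coloured outline consists of a function $g:T\to\Lambda\times\Lambda\times\{0,1\}$ and directed *links* of three sorts, *down*, *jump* and *step*, such that:

- **(S1)** There is exactly one root. It has no entries and no incoming link. Every other node has exactly one incoming link.
- **(S2)** A node has at most one outgoing link of each sort. It has a down link iff it is not marked as a leaf. It has a jump link iff it is native and has an $r$-entry. It has a step link iff it expects a foreigner.
- **(S3)** For a down link $(x,y)$: $y$ is native and has no $l$-entry, $\lambda_p(y)=\lambda(x)$, and $x\sim y$.
- **(S4)** For a jump link $(x,y)$: $y$ is native, $\lambda_p(y)=\lambda_p(x)$, $\varepsilon^-(y)=g(x)$, and $x\sim y$.
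- **(S5)** For a step link $(x,y)$: $y$ is foreign, $\lambda_p(y)=\lambda_p(x)$, $\varepsilon^-(y)=\varepsilon^+(x)$, $g(y)=g(x)$, and $x\sim y$ iff $b_r(x)=1$.
- **(S6)** If $x$ expects a native, then $g(x)=\varepsilon^+(x)$ and $b_r(x)=b_p(x)$.

It is a *tree skeleton* if the links have no directed cycle. By (S1), they then form a rooted tree.

**Lemma 5.** *Let $O$ be a padded coloured outline.*

(a) *If a tree frame realizes $O$, then $O$ has a tree skeleton.*

(b) *Every tree skeleton of $O$ yields a tree frame realizing $O$, in which $(l(y),y)$ is a step link for every foreign $y$.*

*Proof.* (a) Since $p$-entries are faithful, a node expects a foreigner iff its right sibling is foreign. For each list (2), take the down link $(x,w_0)$, the jump links $(w_{j-1},w_j)$, and the step links $(l(y),y)$ for all foreign $y$. If $v$ has a right sibling, put $g(v)=\varepsilon^-(w)$, where $w$ is the nearest native sibling to its right. Define $g$ arbitrarily elsewhere. Conditions (S1)–(S6) hold by construction. Every link goes forward in document order, so there is no cycle.

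(b) For each $x$ not marked as a leaf, follow its down link to $w_0$. Then follow jump links as long as possible, obtaining $w_1,\dots,w_k$. Let $G_j$ list the nodes reached from $w_{j-1}$ by one or more step links. Declare (2) to be the list of children of $x$. The node $w_k$ has no $r$-entry, and hence no step link.

Trace the incoming links backwards from any node other than the root. We meet some step links, then some jump links, then a down link. So the node occurs exactly once in exactly one list. Its new parent is a proper ancestor of it in the skeleton. We have therefore defined a tree frame, and it has the prescribed root and leaves.

By (S3)–(S5), every $y$ in the list of $x$ has $\lambda_p(y)=\lambda(x)$, and every native $y$ in it is equivalent to $x$. A foreign $y$ has a colour different from that of $\lambda_p(y)=\lambda(x)$, so $y\not\sim x$. Thus all $p$-entries are correct.

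The node $w_0$ has no $l$-entry and $w_k$ has no $r$-entry, as required. For consecutive nodes $y,z$ of the list, we need $\varepsilon^+(y)=\varepsilon^-(z)$, and $y\sim z$ iff $b_r(y)=1$. If $z$ is foreign, this is (S5).

Suppose $z=w_j$. Then $y$ has an $r$-entry, either because it is $w_{j-1}$ or because it is foreign and $O$ is padded. It has no step link, so it expects a native. By (S6), (S5) and (S4),
$$\varepsilon^+(y)=g(y)=g(w_{j-1})=\varepsilon^-(z).$$
Moreover, $y\sim z$ iff $y\sim x$ iff $b_p(y)=1$, and $b_p(y)=b_r(y)$ by (S6). ∎

A link $(x,y)$ is *internal* if $x\sim y$, and *external* otherwise. Its *kind* consists of its sort, the values of $\lambda,\pi,g$ at both ends, and whether it is internal. The number of kinds is polynomial in $|\Lambda|$. Conditions (S3)–(S5) depend only on the kind, which gives the following rule.

> **Relinking.** Permuting the heads of several links of one kind gives a skeleton of the same outline, provided that internal links stay internal and external links stay external.

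### 3.3 Small palette property

**Theorem 3** (Small palette theorem). *There is a polynomial $h$ with the following property. Let $O$ be a padded outline with $n$ labels that is realized by a tree frame. Then there are a tree frame realizing $O$ and a colouring of the classes with $h(n)$ colours such that neighbours from different classes have different colours.*

*Proof.* Number the classes by distinct integers, and write $\#v$ for the number of the class of $v$. We first separate parents from children, and then siblings from each other.

*Step 1: parents and children.* In a tree frame realizing $O$, a *block* is a maximal run of consecutive foreign siblings lying in one class. The *kind* of a block consists of the labels and profiles of its first and last nodes. A block $B$ with parent $u$ defines the arc $(\#u,\#B)$. Among the finitely many tree frames realizing $O$, choose one that maximizes the sum of $\#u\cdot\#B$ over all blocks.

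We claim that no eleven blocks of one kind give a rainbow. Suppose otherwise. Draw an arrow from one of these blocks, $B$, to another, $B'$, if a sibling adjacent to $B$ lies in the class of $B'$. The eleven blocks lie in distinct classes, so the out-degree is at most 2 and the digraph is 5-colourable. Hence some three blocks $B_1,B_2,B_3$ have no arrows between them. These blocks and their parents $u_1,u_2,u_3$ lie in six distinct classes.

Contract each $B_i$ to one node and apply Lemma 2 to the edges $(u_i,B_i)$, obtaining $\sigma$. In the list of children of $u_i$, put $B_{\sigma(i)}$ in place of $B_i$. Leave all other lists unchanged. By the choice of $\sigma$, this gives a tree frame.

The three blocks have the same kind, so every node sees the same labels around it as before. The leaves are unchanged. A moved block is not equivalent to its new parent, because the six classes are distinct. It is not equivalent to its new adjacent siblings, because there are no arrows. So the new frame realizes $O$ and has the same blocks. By (1) its sum is larger, a contradiction.

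Lemma 3 now gives a colouring $\kappa_1$ of the classes, with polynomially many colours, that separates every foreign node from its parent.

*Step 2: siblings.* Add $\kappa_1$ to the labels as their colour, and let $O_1$ be the resulting outline of the frame chosen in Step 1. It is padded and coloured, so it has a tree skeleton by Lemma 5(a). Choose a tree skeleton that maximizes the sum of $\#x\cdot\#y$ over all links $(x,y)$.

Suppose that three external links of one kind give a rainbow of arcs $(\#x,\#y)$. Permute their heads as in Lemma 2. Their six ends lie in distinct classes, so the links stay external. We obtain a tree skeleton whose sum is larger by (1), a contradiction. By Lemma 3, some colouring $\kappa_2$ of the classes, with polynomially many colours, separates the ends of all external links.

Take the tree frame given by Lemma 5(b). It realizes $O_1$, and hence $O$. Consider two neighbours from different classes.

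- A parent and a child are separated by $\kappa_1$.
- Siblings $y$ and $z=r(y)$ with $z$ native are separated by $\kappa_1$, since $y$ is then foreign and $z$ has the colour of their parent.
- Siblings $y$ and $z=r(y)$ with $z$ foreign form an external step link, so they are separated by $\kappa_2$.

Thus $(\kappa_1,\kappa_2)$ is the required colouring. ∎

### 3.4 Global witnesses for connectivity

Definition 3 is expressible in C², but the absence of cycles is not. We replace it by the requirement that every link has a witness of lower rank. One witness per kind will serve all external links, and one per kind and class will serve the internal ones.

Consider a skeleton of a padded, well coloured outline. Two links are *exchangeable* if they have the same kind and, in case they are internal, lie in the same class. This is an equivalence relation on links. We call its equivalence classes *bundles*.

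Swapping the heads of two exchangeable links always gives a skeleton. This is clear for internal links. An external link is a step link, and by (S5) and faithfulness its ends have different colours. These colours are part of its kind, so the swapped links are again external.

**Definition 4.** Let $K$ be the number of kinds. A *ranking* is a map $\mathrm{rk}:T\to\{0,\dots,K\}^2$ such that every link $(s,y)$ is exchangeable with some link $(x,y')$, possibly itself, with $\mathrm{rk}(x)<\mathrm{rk}(y)$ in the lexicographic order.

**Lemma 6.** *A padded, well coloured outline has a tree skeleton iff it has a skeleton with a ranking.*

*Proof.* (⇒) List the links of a tree skeleton in breadth-first order, and order the bundles by their first members. For a bundle $X$, let $i(X)$ be the number of external bundles up to and including $X$. If $X$ is external, put $j(X)=0$. Otherwise let $j(X)$ be the number of internal bundles up to and including $X$ that lie in the same class as $X$. Both numbers are at most $K$. Give the root rank $(0,0)$. Give every other node the rank $(i(X),j(X))$, where $X$ is the bundle of its incoming link.

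Let $(s,y)\in X$, and let $(x,y')$ be the first link of $X$. If $x$ is the root, then $\mathrm{rk}(x)<\mathrm{rk}(y)$. Otherwise the link entering $x$ belongs to an earlier bundle $Y$. If $X$ is external, then $i(Y)<i(X)$. If $X$ is internal, then $Y$ is external or lies in the same class as $X$, so $i(Y)\le i(X)$ and $j(Y)<j(X)$. In both cases $\mathrm{rk}(x)<\mathrm{rk}(y)$.

(⇐) Swapping the heads of exchangeable links preserves, at every node, the bundles of its incoming and outgoing links. So it preserves the ranking. Since in-degrees are at most 1, distinct cycles are disjoint, and the predecessor of a node on a cycle lies on that cycle.

Suppose there is a cycle. Let $y$ have the least rank among all nodes on cycles, and let $(s,y)$ be its incoming link. Take an exchangeable link $(x,y')$ with $\mathrm{rk}(x)<\mathrm{rk}(y)$. Then $x$ lies on no cycle, while $s$ does. It follows that neither $x$ nor $s$ is reachable from $y'$.

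Replace the two links by $(x,y)$ and $(s,y')$. This destroys the old cycle through $y$ and leaves the other cycles intact. The set of nodes reachable from $y'$ is unchanged, so $(s,y')$ lies on no cycle. Hence at most one new cycle appears, and it passes through $x$.

Either the number of cycles has dropped, or it is unchanged and the least rank on a cycle has dropped. After finitely many repetitions no cycle remains. ∎

### 3.5 The algorithm

Let $n$ be the number of 1-types over the signature of $\psi$. It is exponential in $|\varphi|$. As labels we now take pairs consisting of such a 1-type and one of $h(n)$ colours. Labels, profiles, values of $g$, kinds and ranks all fit into registers of polynomial length.

Let $\Psi$ be the conjunction of $\psi$ with sentences saying that:

1. every node stores a colour and its profile in the frame of the structure;
2. the resulting outline is padded and well coloured;
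3. three fresh, pairwise disjoint binary relations and a register $g$ form a skeleton of this outline;
4. every node stores the kinds of its incoming link and of its at most three outgoing links;
5. a register $\mathrm{rk}$ is a ranking.

Items 1–4 need only comparisons between the registers of at most two nodes, and counting up to one. Item 5 says that for every non-root $y$ there is an $x$ with $\mathrm{rk}(x)<\mathrm{rk}(y)$ such that the incoming kind of $y$ is an outgoing kind of $x$, and $x\sim y$ if this kind is internal. So $\Psi$ is a C² sentence computable in polynomial time.

**Lemma 7.** *$\varphi$ holds in some data tree iff $\Psi$ has a finite model in which ∼ is an equivalence.*

*Proof.* (⇒) Expand a data tree satisfying $\varphi$ to a model of $\psi$ by Lemma 4(a), and apply Theorem 3 to its outline. By Lemma 4(b), the resulting tree frame carries a model of $\varphi$ with the same classes. Expand this model afresh to a model of $\psi$, and add the colours given by Theorem 3. Its outline is padded and well coloured. Lemmas 5(a) and 6 provide a skeleton with a ranking, and thus a model of $\Psi$.

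(⇐) By Lemmas 6 and 5(b), the outline described by a model of $\Psi$ is realized by a tree frame. Forget the colours and apply Lemma 4(b). ∎

**Procedure 1.** Satisfiability test for C²[↓,→,∼,$\tau_{com}$]

*Input:* a sentence $\varphi_0$.

1. Compute $\varphi$ and $C$ as in Lemma 1.
2. Nondeterministically do one of the following.
   - **Guess** a data tree with at most $C$ nodes, and **accept** if it satisfies $\varphi_0$.
   - Compute $\Psi$, and **accept** if the algorithm of Theorem 1 accepts it.

The procedure is correct by Lemmas 1 and 7. The number $C$ is at most exponential, model checking for C² is polynomial, and $\Psi$ has polynomial size. So the procedure works in nondeterministic exponential time. This proves Theorem 2.

## 4 Automata on data trees

The bounds in Sections 3.2–3.4 are polynomial in the number of labels. When the labels are listed explicitly, as the states of an automaton are, they give an NP algorithm.

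**Definition 5.** A *local data automaton* consists of a finite set $Q$ of states, a set $\Delta$ of pairs (state, profile over $Q$), and existential Presburger formulas $\theta,\Theta$ with free variables $(z_q)_{q\in Q}$. It accepts a data tree if the nodes can be labelled by states so that:

- the state and profile of every node form a pair in $\Delta$;
- in every class, the numbers of occurrences of the states satisfy $\theta$;
- in the whole tree, these numbers satisfy $\Theta$.

Input letters are omitted, since for non-emptiness they can be guessed in the states.

**Theorem 4.** *Non-emptiness of local data automata is NP-complete.*

We use a result of Piskac and Kuncak [19]. Given quantifier-free Presburger formulas $\theta',\Theta'$ over $\mathbb N^d$, it is decidable in NP whether some finite sum of solutions of $\theta'$ satisfies $\Theta'$. This extends to existential formulas, by treating quantified variables as extra coordinates.

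*Proof.* Hardness is inherited from existential Presburger arithmetic.

For the upper bound, we first make all accepted trees padded, as in Lemma 1. Add a dummy state, which $\theta$ and $\Theta$ ignore. Require it exactly at first and last children. These must be native leaves with exactly one adjacent sibling, which is not a dummy. Other nodes disregard their dummy entries when consulting $\Delta$.

As labels take pairs consisting of a state and one of $h(|Q|)$ colours. By Theorem 3 and Lemmas 5 and 6, the automaton is non-empty iff some padded, well coloured outline obeys $\Delta,\theta,\Theta$ and has a skeleton with a ranking.

The *card* of a node lists its label, its profile, its value of $g$, its rank, and the kinds of its incoming and outgoing links. Call a card *legal* if:

- it obeys $\Delta$, the padding condition, (S2), (S6), and the part of (S1) concerning a single node;
- all its entries are faithful;
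- each listed kind obeys (S3)–(S5) and agrees with the card at the appropriate end.

The legal cards can be listed in polynomial time. Introduce one variable for the number of occurrences of each.

Call a multiset of cards *good* for a kind $e$ if two conditions hold. First, $e$ occurs equally often as an incoming and as an outgoing kind. Second, whenever a card with incoming kind $e$ occurs, so does a card of smaller rank with outgoing kind $e$. This is a quantifier-free condition of polynomial size.

Let $\theta'$ say that all occurring cards have one colour, that $\theta$ holds, and that the multiset is good for every internal kind. Let $\Theta'$ say that there is exactly one root, that $\Theta$ holds, and that the multiset is good for every external kind.

The classes of an outline as above give solutions of $\theta'$ whose sum satisfies $\Theta'$. Conversely, given such solutions, create one class for each non-zero solution. For each internal kind, match tails to heads arbitrarily within each class. For each external kind, match them arbitrarily in the whole set. The ends of an external kind have different colours, so these links do join different classes. We obtain a skeleton with a ranking. The result of [19] completes the proof. ∎

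A *weak data automaton* [16] consists of a nondeterministic letter-to-letter transducer, which sees which neighbours carry equal data, and of constraints on its output. The constraints have three forms:

- a class contains a given letter at most once;
- a class containing a given letter contains a letter from a given set;
- no class contains both of two given letters.

The same definition applies to trees, with horizontal languages given by finite word automata. Tan's automata [23] have a tree transducer, constraints of the first form, and a word automaton $\mathcal M$. The latter reads the sets of output letters of the classes, in the order of their data values. We assume that the transitions of $\mathcal M$ are listed explicitly.

**Corollary 1.** *Non-emptiness is NP-complete for weak data automata on words and on trees. It is in NP for Tan's automata.*

*Proof.* Let a state record the transition of the transducer at a node and, for trees, the transition of the horizontal automaton that reads this node. Correctness of a run is then a condition on profiles, and the constraints are expressed by $\theta$.

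For Tan's automata, mark one node in every class with a transition of $\mathcal M$, and let $\theta$ check that this transition reads the letter set of the class. The order of the data values can be chosen freely. So it suffices that the marked transitions, with multiplicities, can be arranged into an accepting run. This is expressed by an existential Presburger formula $\Theta$ of polynomial size [22].

For hardness, take a propositional formula in conjunctive normal form. Let the transducer output one literal for each variable, followed by one letter for each clause. Require every class containing a clause letter to contain a literal of that clause. The automaton is non-empty iff the formula is satisfiable. ∎

## 5 Adding non-local navigation

Theorem 2 tolerates arbitrary regular conditions on the unary labelling, such as XML schemas.

**Corollary 2.** *Given a C²[↓,→,∼,$\tau_{com}$] sentence and a nondeterministic unranked tree automaton reading the unary labels, it is NExpTime-complete to decide whether the automaton accepts some data tree satisfying the sentence.*

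*Proof.* Encode a run by fresh unary symbols, as in the proof of Corollary 1. Its correctness is an FO²[↓,→] sentence of polynomial size, which we add as a conjunct. ∎

The descendant relation cannot be added to the logic itself at the same cost. Together with data equality, it makes satisfiability at least as hard as reachability in branching vector addition systems [6], a problem only recently shown decidable [5]. The same hardness arises without data, from counting and uninterpreted binary symbols [1]. With all these features present, satisfiability is undecidable already on data words [3].
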